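\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title[On the frequency of height values: a short proof]{A short proof of Dill's theorem on the frequency of height values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the algebraic numbers of degree $d$ that have $k$ conjugates in the open unit disk. Dill determined, on a logarithmic scale, how many values the Weil height takes on them and how often a single value can be taken. We give a short, self-contained proof of his theorem in all cases. The upper bounds come from interpolation and a divisor bound. The lower bounds come from three explicit families of polynomials whose parameters range over boxes, so that no lattice point counting theorem is needed.
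\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H(\alpha)$ be the absolute multiplicative Weil height of an algebraic number $\alpha \in \C$ (see Section 1.5 of \cite{BG}). Northcott's theorem says that bounding both the degree and the height leaves finitely many $\alpha$. This article is about what happens when the height is prescribed exactly: how many values does it take in a given degree, and how many numbers share one value?

For bounded height, precise asymptotics are available. Schanuel \cite{Schanuel} obtained them in a fixed number field. Masser and Vaaler \cite{MV} obtained them in a fixed degree, building on work of Chern and Vaaler \cite{CV}, and Barroero \cite{Barroero} and Grizzard and Gunther \cite{GG} treated algebraic integers. The question of which numbers occur as a Mahler measure was studied by Dixon and Dubickas \cite{DD}, among others. The two counting questions above were taken up by Dill \cite{Dill}, who found that the answers depend on the number of conjugates in the open unit disk.

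We keep his notation. Let $d \in \N = \{1,2,\hdots\}$ and $k \in \{0,\hdots,d\}$. Write $A(k,d)$ for the set of algebraic numbers of degree $d$ having exactly $k$ conjugates of absolute value less than $1$, and $B(k,d)$ for the set of their heights. For $\cH \geq 1$, put
\[ A(k,d,\cH) = \{\alpha \in A(k,d);\ H(\alpha) = \cH\}, \qquad B(k,d,\cH) = B(k,d) \cap [1,\cH]. \]
The exponents to be determined, when they exist, are
\[ a(k,d) = \lim_{\substack{\cH \in B(k,d)\\ \cH \to \infty}} \frac{\log |A(k,d,\cH)|}{\log \cH}, \qquad b(k,d) = \lim_{\cH \to \infty} \frac{\log |B(k,d,\cH)|}{\log \cH}. \]
We give a new proof of the main result of \cite{Dill}, which is Theorem 1.1 there.

\begin{thm}[Dill]\label{thm:main}
For all $d \in \N$ and $k \in \{0,\hdots,d\}$, the set $B(k,d)$ is unbounded, and:
\begin{enumerate}[label=(\roman*)]
\item if $k \in \{0,d\}$, then $b(k,d) = d$ (Theorem \ref{thm:extreme});
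\item if $k \in \{0,d\}$, then $a(k,d) = d^2$ (Theorem \ref{thm:extreme});
\item if $0 < k < d$, then $b(k,d) = d(d+1)$ (Theorem \ref{thm:values});
\item if $0 < k < d$ and $\gcd(k,d) = 1$, then $a(k,d) = 0$ (Theorem \ref{thm:upper});
\item if $0 < k < d$ and $\gcd(k,d) > 1$, then the quotient defining $a(k,d)$ has upper limit $d(\gcd(k,d)-1)$ and lower limit $0$, so $a(k,d)$ does not exist (Theorem \ref{thm:lower} and Lemma \ref{lem:liminf}).
\end{enumerate}
\end{thm}

The only earlier proof we know of is the one in \cite{Dill}. It uses the lattice point count of Barroero and Widmer \cite{BW} for o-minimal structures, Widmer's count \cite{Widmer} for weakly admissible lattices, van der Waerden's theorem \cite{vdW} that almost all polynomials have full Galois group, and Dirichlet's unit theorem. We need none of these.

The main saving is in the lower bound for (v). As in Theorem 7.1 of \cite{Dill}, we take norms of polynomials over a number field, keeping the two extreme coefficients fixed and the others small. In \cite{Dill}, the small coefficients range over the points of an ideal in a skew box, and the imprimitive and reducible polynomials then have to be sieved out. We choose the extreme coefficients to be $R$ and $-(R+2)\theta$, where $R$ is a large odd integer and $\theta$ is a fixed zero of an Eisenstein polynomial. The box becomes a cube with integer coordinates, and every norm is primitive and Eisenstein, so nothing has to be sieved out. The resulting bound also has no loss of $\cH^{\epsilon}$.

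Our upper bound keeps Dill's idea of factoring the minimal polynomial over the normal closure of $\Q(\cH^d)$. But we recover a factor from its values at integers, as in Kronecker's method for factoring polynomials, instead of computing the norms of its coefficients. Part (iii) follows from this bound by a congruence condition modulo $6$, and the lower limit in (v) follows from (iii) by the pigeonhole principle. Other borrowed ideas are credited where they appear, with the numbering of the arXiv version of \cite{Dill}. We do not reprove the further results of that article, such as its Theorem 7.1 or its study of $(k,d) = (2,4)$.

Throughout, $d$ is fixed and $\epsilon \in (0,1)$ is arbitrary. The constants implied by $\ll$, $\gg$ and $O$, and the meaning of ``large'', depend at most on $d$ and $\epsilon$ unless we say otherwise. Besides basic Galois theory, the factorization of ideals in the ring of integers $\cO_K$ of a number field $K$, and Eisenstein's criterion, we use four classical facts:
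\begin{itemize}
\item (Divisor bound) The number $\tau(N)$ of positive divisors of $N \in \N$ is $O(N^{\epsilon})$.
\item (Chebyshev) For large $x$, there are $\gg x/\log x$ primes in $(x,2x]$.
\item (Rouch\'e) If $P, Q \in \C[t]$ satisfy $|P-Q| < |Q|$ on the unit circle, then they have no zeroes on the circle and equally many in the open unit disk.
\item (Dedekind) If a prime $p$ does not divide the leading coefficient of $f \in \Z[t]$, and $f$ modulo $p$ is separable with irreducible factors of degrees $d_1,\hdots,d_r$, then some element of the Galois group of $f$ permutes its zeroes with cycle type $(d_1,\hdots,d_r)$.
\end{itemize}

It is convenient to count polynomials. The Mahler measure of $f = \sum_{j=0}^d a_jt^j = a_d\prod_{i=1}^{d}(t-\alpha_i)$ is $M(f) = |a_d|\prod_{i=1}^d \max\{1,|\alpha_i|\}$. It is multiplicative and satisfies
\begin{equation}\label{eq:coeff}
2^{-d}\max_j |a_j| \leq M(f) \leq \sum_j |a_j|,
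\end{equation}
and $M(f) = H(\alpha_1)^d$ if $f$ is irreducible in $\Z[t]$ (see Section 1.6 of \cite{BG}). Let $F(k,\cM)$ be the set of primitive irreducible $f \in \Z[t]$ of degree $d$ with positive leading coefficient, exactly $k$ zeroes in the open unit disk, and $M(f) = \cM$. Let $V(k,X)$ be the set of $\cM \leq X$ with $F(k,\cM) \neq \emptyset$. Then
\[ |A(k,d,\cH)| = d\,|F(k,\cH^d)| \qquad\text{and}\qquad |B(k,d,\cH)| = |V(k,\cH^d)|. \]
So the exponents that we find for $F$ and $V$ have to be multiplied by $d$ to give those in Theorem \ref{thm:main}. By \eqref{eq:coeff}, we have for $X \geq 1$ the trivial bound
\begin{equation}\label{eq:trivial}
|V(k,X)| \leq \sum_{\cM \in V(k,X)} |F(k,\cM)| \ll X^{d+1}.
\end{equation}

\section{The case \texorpdfstring{$k \in \{0,d\}$}{k = 0 or d}}

Here the Mahler measure is one of the coefficients up to sign. The family that we use for the lower bound enlarges the binomials from Lemma 2.2 of \cite{Dill}, whose proof is credited there to R\'emond.

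\begin{thm}\label{thm:extreme}
Let $k \in \{0,d\}$. Then $F(k,\cM)$ is empty unless $\cM \in \N$, and
\[ \cM^{d-\epsilon} \ll |F(k,\cM)| \ll \cM^d \]
for all large $\cM \in \N$. In particular, $a(k,d) = d^2$ and $b(k,d) = d$.
\end{thm}

\begin{proof}
If $f \in F(k,\cM)$, then $\cM$ is $|f(0)|$ for $k = 0$ and the leading coefficient of $f$ for $k = d$. Hence $\cM \in \N$. The other $d$ coefficients are $O(\cM)$ by \eqref{eq:coeff}, which gives the upper bound.

Let $\cM \in \N$ be large. It has at most $\log_2 \cM$ prime factors, so by Chebyshev's estimate some prime $p \leq 2(\log \cM)^2$ does not divide it. Put $x = \cM/((d+2)p)$, so that $x > p$, and consider
\[ f = p\,(qt^d + b_{d-1}t^{d-1} + \cdots + b_1t) + \cM, \]
where the $b_j \in [0,x]$ are integers and $q \in (x,2x]$ is a prime not dividing $\cM$. There are $\gg x^d/\log x \gg \cM^{d-\epsilon}$ such $f$. Each is primitive, as $\gcd(pq,\cM) = 1$, and irreducible, as $t^df(1/t)$ is Eisenstein at $p$. For $|t| \leq 1$ we have $|f(t)-\cM| \leq (d+1)px < \cM$, so $f$ has no zero in the closed unit disk. Thus $f \in F(0,\cM)$ and $t^df(1/t) \in F(d,\cM)$, which gives the lower bound. It also follows that $|V(k,X)| = X + O(1)$.
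\end{proof}

\section{Two lemmas}

From now on, we assume that $0 < k < d$ and put $g = \gcd(k,d)$. The first lemma is a divisor bound in number fields. It is a variant of Proposition 2.5 of \cite{Chang} and Lemma 3.5 of \cite{Dill}, with the same idea of proof.

\begin{lem}\label{lem:divisors}
Let $K$ be a number field of degree $n$ and let $N \in \Z$ with $1 \leq |N| \leq T$. Then $N$ has $O(T^{\epsilon})$ divisors $\xi \in \cO_K$ whose conjugates are all at most $T$ in absolute value. The implied constant depends only on $n$ and $\epsilon$.
\end{lem}

\begin{proof}
Attach to $\xi$ the ideal $\xi\cO_K$ and the $n$ integers $\lfloor \log|\sigma(\xi)| \rfloor$, where $\sigma$ runs over the embeddings $K \hookrightarrow \C$. A rational prime is a product of at most $n$ prime ideals, so $N\cO_K$ has at most $\tau(|N|)^n$ ideal divisors. The norm of $\xi$ is a non-zero integer, so $T^{1-n} \leq |\sigma(\xi)| \leq T$. Hence the attached data take at most $\tau(|N|)^n(2+n\log T)^n \ll T^{\epsilon}$ values. If $\xi$ and $\xi'$ have the same data, then $\xi/\xi'$ is an algebraic integer whose conjugates are all less than $e$ in absolute value. Its minimal polynomial then has bounded degree and coefficients, which leaves boundedly many possibilities for $\xi/\xi'$.
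\end{proof}

The second lemma records what the number $M(f)$ tells us about $f$. Both parts are due to Dill (Lemma 5.1 and the proof of Theorem 5.2 in \cite{Dill}). The comparison of products of zeroes in part (i) is the classical argument showing that Mahler measures are Perron numbers (cf.\ \cite{AM,DD}).

\begin{lem}\label{lem:galois}
Let $f \in F(k,\cM)$ have leading coefficient $a$ and splitting field $E$, and let $K$ be the normal closure of $\Q(\cM)$. Then $K \subset E$, so $[K:\Q] \leq d!$, and:
\begin{enumerate}[label=(\roman*)]
\item the orbits of $\Gal(E/K)$ on the zeroes of $f$ have a common size $l(f)$, which divides $g$;
\item $a^k|f(0)|^{d-k} = |N_{K/\Q}(\cM)|^{d/[K:\Q]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be the set of the $d-k$ zeroes $\alpha$ of $f$ with $|\alpha| \geq 1$. It is stable under complex conjugation, so $\cM = \pm a\prod_{\alpha \in S}\alpha \in E$ and $K \subset E$.

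(i) The group $\Gal(E/K)$ is normal in the transitive group $\Gal(E/\Q)$, so its orbits have a common size $l(f)$, and $l(f)$ divides $d$. If $\sigma \in \Gal(E/K)$, then $\sigma(\cM) = \cM$, so $\prod_{\alpha \in \sigma(S)}|\alpha| = \prod_{\alpha \in S}|\alpha|$. Any other set of $d-k$ zeroes gives a strictly smaller product than $S$, so $\sigma(S) = S$. Thus $S$ is a union of orbits, and $l(f)$ divides $d-k$ as well.

(ii) Take geometric means over $\sigma \in \Gal(E/\Q)$ in $|\sigma(\cM)| = a\prod_{\alpha \in S}|\sigma(\alpha)|$. The mean of $|\sigma(\cM)|$ is $|N_{K/\Q}(\cM)|^{1/[K:\Q]}$, and that of each $|\sigma(\alpha)|$ is $(|f(0)|/a)^{1/d}$. Now raise to the power $d$.
\end{proof}

\section{The case \texorpdfstring{$\gcd(k,d) = 1$}{gcd(k,d) = 1}}

This case is settled by the following upper bound, which holds for every value of $g$ and is used again in the next two sections. The statement is that of Theorem 5.2 in \cite{Dill}.

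\begin{thm}\label{thm:upper}
Let $\cM \geq 1$ and let $l$ divide $g$. Then
\[ |\{f \in F(k,\cM);\ l(f) = l\}| \ll \cM^{l-1+\epsilon}. \]
Hence $|F(k,\cM)| \ll \cM^{g-1+\epsilon}$. In particular, $a(k,d) = 0$ if $g = 1$.
\end{thm}

(The unboundedness of $B(k,d)$, which gives the last limit a meaning, follows from Theorem \ref{thm:values} below.)

\begin{proof}
Let $f$ belong to the set in question. We use the notation of Lemma \ref{lem:galois}, noting that $K$ depends only on $\cM$. By part (ii) of that lemma, the positive integer $a^k|f(0)|^{d-k} \leq \cM^d$ also depends only on $\cM$. Both $a$ and $f(0)$ divide it because $0 < k < d$, so each of them has $O(\cM^{\epsilon})$ possible values. By \eqref{eq:coeff}, each of $f(1),\hdots,f(l-1)$ has $O(\cM)$ possible values. At the cost of a factor $O(\cM^{l-1+2\epsilon})$, we may therefore fix
\[ a,\ f(0),\ f(1),\ \hdots,\ f(l-1). \]
These integers are non-zero, since $f$ is irreducible of degree at least $2$.

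Choose an orbit $\Omega$ of $\Gal(E/K)$ on the zeroes $\alpha$ of $f$ and set
\[ P = \prod_{\alpha \in \Omega}(at-a\alpha), \qquad Q = \prod_{\alpha \notin \Omega}(at-a\alpha). \]
Each $a\alpha$ is an algebraic integer, so $P, Q \in \cO_K[t]$, and $PQ = a^{d-1}f$. For $j \in \{0,\hdots,l-1\}$, the value $P(j)$ thus divides the fixed integer $a^{d-1}f(j)$ in $\cO_K$. Since $|aj-a\alpha| \leq d\cM$ for all zeroes $\alpha$, this integer and all conjugates of $P(j)$ are at most $T = (d\cM)^d$ in absolute value. By Lemma \ref{lem:divisors}, there are $O(\cM^{\epsilon})$ possibilities for each $P(j)$.

The polynomial $P$ has degree $l$ and leading coefficient $a^l$, so it is determined by $P(0),\hdots,P(l-1)$. It determines $f$, which is the minimal polynomial of any zero of $P$. Altogether there are $O(\cM^{l-1+(l+2)\epsilon})$ possibilities for $f$, and $\epsilon$ was arbitrary.
\end{proof}

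\section{Counting height values}

To find many values, it now suffices to find many $f$ with $l(f) = 1$. We control the Galois group by congruences modulo $2$ and $3$, a well-known device of van der Waerden (cf.\ \cite{vdW}).

\begin{thm}\label{thm:values}
For large $X$, we have $X^{d+1-\epsilon} \ll |V(k,X)| \ll X^{d+1}$. In particular, $b(k,d) = d(d+1)$.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:trivial}. By the Chinese remainder theorem, we can fix a monic $u \in \Z[t]$ of degree $d$ that is irreducible modulo $2$ and, modulo $3$, is a product of two distinct monic irreducible factors of degrees $1$ and $d-1$. Put $Y = X/(2d+3)$ and consider the $f = \sum_{j=0}^d a_jt^j \in \Z[t]$ such that $f \equiv a_du \pmod 6$ and
\[ a_d \in (Y,2Y] \text{ is prime}, \qquad a_k \in ((d+1)Y,(d+2)Y], \qquad a_j \in (0,Y] \quad (j \neq k,d). \]
There are $\gg X^{d+1}/\log X$ of them. Each is primitive, as $0 < a_0 < a_d$, and irreducible, as it is so modulo $2$. Since $a_k > \sum_{j \neq k}a_j$, it has exactly $k$ zeroes in the open unit disk by Rouch\'e's theorem. Moreover, $M(f) \leq X$ by \eqref{eq:coeff}.

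We claim that $l(f) = 1$. By Dedekind's theorem for $p = 3$, some $\sigma \in \Gal(E/\Q)$ fixes a zero $\alpha$ of $f$ and permutes the other $d-1$ zeroes cyclically. As $\Gal(E/K)$ is a normal subgroup, $\sigma$ maps the $\Gal(E/K)$-orbit of $\alpha$ to itself. This orbit therefore has $1$ or $d$ elements. Since $l(f) \leq g < d$, the claim follows.

By Theorem \ref{thm:upper}, at most $O(X^{\epsilon/2})$ of our polynomials share a Mahler measure. Hence $|V(k,X)| \gg X^{d+1-\epsilon/2}/\log X \gg X^{d+1-\epsilon}$.
\end{proof}

\section{The case \texorpdfstring{$\gcd(k,d) > 1$}{gcd(k,d) > 1}}

It remains to show that some values are taken very often and others rarely. Both results of this section also hold for $g = 1$.

\begin{thm}\label{thm:lower}
There are arbitrarily large $\cM$ with $|F(k,\cM)| \gg \cM^{g-1}$. Together with Theorem \ref{thm:upper}, this gives
\[ \limsup_{\substack{\cH \in B(k,d)\\ \cH \to \infty}} \frac{\log |A(k,d,\cH)|}{\log \cH} = d(g-1). \]
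\end{thm}

\begin{proof}
Put $n = d/g$ and $m = k/g$, so that $0 < m < n$. The polynomial $h = t^n+4t^m+2$ is irreducible by Eisenstein's criterion. By Rouch\'e's theorem, we can number its zeroes $\theta_1,\hdots,\theta_n$ so that $|\theta_i| < 1$ for $i \leq m$ and $|\theta_i| > 1$ for $i > m$.

Let $\delta > 0$ be small in terms of $d$ and let $R$ be a large odd integer. For each polynomial
\[ C(x,t) = \sum_{r=0}^{n-1}\sum_{s=1}^{g-1} c_{rs}x^rt^s \qquad (c_{rs} \in \Z \cap [0,\delta R]), \]
we set
\[ P_i = Rt^g + 2C(\theta_i,t) - (R+2)\theta_i \quad (i = 1,\hdots,n), \qquad f = P_1 \cdots P_n. \]
We will show that every such $f$ lies in $F(k,\cM_R)$, where
\[ \cM_R = R^m(R+2)^{n-m}|\theta_{m+1}\cdots\theta_n|. \]

Since $R$ is odd, $P_i = t^g-\theta_i+2W(\theta_i,t)$ with $W \in \Z[x,t]$ independent of $i$. By the theorem on symmetric polynomials, $f \in \Z[t]$ and
\[ f \equiv \prod_{i=1}^n (t^g-\theta_i) = h(t^g) \equiv t^d \pmod 2. \]
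The leading coefficient of $f$ is $R^n$ and its constant coefficient is $(R+2)^nh(0) = 2(R+2)^n$. These are coprime, and the latter is not divisible by $4$. So $f$ is primitive and Eisenstein at $2$.

On the unit circle, we have
\[ |R^{-1}P_i(t) - (t^g-\theta_i)| \ll \delta + R^{-1}, \qquad\text{whereas}\qquad |t^g-\theta_i| \geq \bigl|1-|\theta_i|\bigr| \gg 1. \]
For $\delta$ small and $R$ large, Rouch\'e's theorem shows that the open unit disk contains all $g$ zeroes of $P_i$ if $i \leq m$ and none of them if $i > m$. Accordingly, $M(P_i)$ equals $R$ or $(R+2)|\theta_i|$. Hence $f$ has $gm = k$ zeroes in the open unit disk and $M(f) = \cM_R$, as claimed.

There are at least $(\delta R)^{n(g-1)}$ choices for $C$. Different choices give different $P_1$, because $1,\theta_1,\hdots,\theta_1^{n-1}$ are linearly independent over $\Q$. A given $f$ has at most $2^d$ divisors in $\C[t]$ with leading coefficient $R$, so it arises from at most $2^d$ choices. Since $R^n \leq \cM_R \ll R^n$, we conclude that $|F(k,\cM_R)| \gg \cM_R^{g-1}$, and we let $R \to \infty$.
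\end{proof}

For the lower limit, we compare the number of values with the number of polynomials, in the spirit of Lemma 3.2 in \cite{Dill}.

\begin{lem}\label{lem:liminf}
We have
\[ \liminf_{\substack{\cH \in B(k,d)\\ \cH \to \infty}} \frac{\log |A(k,d,\cH)|}{\log \cH} = 0. \]
\end{lem}

\begin{proof}
Let $X$ be large. By Theorem \ref{thm:values}, the set $V(k,X) \setminus V(k,\sqrt{X})$ has $\gg X^{d+1-\epsilon}$ elements. By \eqref{eq:trivial}, one of these elements $\cM > \sqrt{X}$ satisfies
\[ 1 \leq |F(k,\cM)| \ll X^{\epsilon} \leq \cM^{2\epsilon}. \]
As $X$ can be arbitrarily large and $\epsilon$ arbitrarily small, this proves the lemma and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} \textsc{Adler, R.~L., and Marcus, B.} Topological entropy and equivalence of dynamical systems. \emph{Mem. Amer. Math. Soc. 20}, no. 219 (1979).

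\bibitem{Barroero} \textsc{Barroero, F.} Counting algebraic integers of fixed degree and bounded height. \emph{Monatsh. Math. 175} (2014), 25--41.

\bibitem{BW} \textsc{Barroero, F., and Widmer, M.} Counting lattice points and o-minimal structures. \emph{Int. Math. Res. Not. IMRN} (2014), 4932--4957.

\bibitem{BG} \textsc{Bombieri, E., and Gubler, W.} \emph{Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem{Chang} \textsc{Chang, M.-C.} Factorization in generalized arithmetic progressions and applications to the Erd\H{o}s--Szemer\'edi sum-product problems. \emph{Geom. Funct. Anal. 13} (2003), 720--736.

\bibitem{CV} \textsc{Chern, S.-J., and Vaaler, J.~D.} The distribution of values of Mahler's measure. \emph{J. Reine Angew. Math. 540} (2001), 1--47.

\bibitem{Dill} \textsc{Dill, G.~A.} On the frequency of height values. \emph{Res. Number Theory 7} (2021), Paper No. 33. arXiv:2012.09085.

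\bibitem{DD} \textsc{Dixon, J.~D., and Dubickas, A.} The values of Mahler measures. \emph{Mathematika 51} (2004), 131--148.

\bibitem{GG} \textsc{Grizzard, R., and Gunther, J.} Slicing the stars: counting algebraic numbers, integers, and units by degree and height. \emph{Algebra Number Theory 11} (2017), 1385--1436.

\bibitem{MV} \textsc{Masser, D., and Vaaler, J.~D.} Counting algebraic numbers with large height I. In \emph{Diophantine approximation}, vol. 16 of \emph{Dev. Math.} Springer, 2008, pp. 237--243.

\bibitem{Schanuel} \textsc{Schanuel, S.~H.} Heights in number fields. \emph{Bull. Soc. Math. France 107} (1979), 433--449.

\bibitem{vdW} \textsc{van der Waerden, B.~L.} Die Seltenheit der Gleichungen mit Affekt. \emph{Math. Ann. 109} (1934), 13--16.

\bibitem{Widmer} \textsc{Widmer, M.} Weakly admissible lattices, Diophantine approximation, and o-minimality. \emph{Mathematika 64} (2018), 475--496.

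\end{thebibliography}

\end{document}
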